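\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Brane-antibrane systems and\\ the entropy production of spinning black branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The brane-antibrane model, which Saremi and Peet applied to the equilibrium entropy of neutral rotating black D$p$-branes, is extended away from equilibrium. A black brane produces entropy when the string coupling or the worldvolume metric changes slowly. We compute the leading rate in supergravity for arbitrary charge, angular momenta and horizon topology. It equals the rate for a strongly coupled Yang-Mills gas plus one term describing the creation and annihilation of pairs. For $p=2,3,4$, U-duality fixes this term from the properties of the gas, and the same formula holds for $p=0,1$. The model then reproduces the time-dependent entropy through first dissipative order, with no powers of two. We also obtain the bulk viscosity and the long-wavelength Gregory-Laflamme dispersion relation of spinning black D$p$-branes. For a Schwarzschild black hole, the number of pairs follows its equilibrium value with a delay $1/2\pi T$.
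\end{abstract}

\section{Introduction}

String theory explains black hole entropy best at and near the BPS bound \cite{SV,GKP}. Far from the bound there is no decoupling limit, yet the entropy still looks like that of a collection of branes and antibranes \cite{HMS}. Danielsson, Guijosa and Kruczenski \cite{DGK} turned this into a model in which the branes carry strongly coupled gases and the number of pairs is fixed by maximizing the entropy. Saremi and Peet \cite{SP} showed that the model gives the entropy of neutral black D$p$-branes with $p\le4$ and arbitrary angular momenta, up to powers of two. Related extensions appear in \cite{others}.

Two later developments matter here. Ohshima \cite{Ohshima} removed the power of two for non-rotating branes by replacing the two gases with one gas of larger rank. The model was also tested dynamically. It reproduces the low-frequency absorption of a minimal scalar by the non-rotating threebrane \cite{GG,Ohshima}, and Lifschytz \cite{Lif} estimated the annihilation rate of the pairs up to numerical factors.

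A minimal scalar leaves the number of pairs unchanged at linear order. The defining feature of the model, its variable number of branes, has therefore been tested with exact coefficients only at equilibrium. We go one order further. We vary the string coupling and the worldvolume torus slowly, so that pairs must be created or destroyed, and compare the entropy produced on the two sides.

Our supergravity calculation extends the horizon method of Eling and Oz \cite{EO} to horizons that rotate in the transverse space. Viscosities were already known for non-rotating branes \cite{MT,CEH,EHR,DGP} and for some near-extremal spinning ones \cite{EO,David}, and part of the hydrodynamics of the equal-spin D3-brane was obtained in \cite{Erd}. Slowly driven static dilaton black holes have recently been studied in \cite{BC}. We know of no earlier result for general charge and spin together, or of an earlier derivation of the dissipation from branes and antibranes.

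Section 2 reviews the equilibrium model, for which we claim no novelty. Section 3 computes the entropy production on both sides and compares them. Section 4 gives the viscosities, the sound mode and the response time of the pairs.

\section{Ingredients from earlier work}

\subsection{Black D$p$-branes and their near-extremal limit}

Let $0\le p\le4$ and $n=7-p$. We start from a \emph{seed}: a stationary, asymptotically flat vacuum black hole in $n+3$ dimensions. Its horizon is connected and non-degenerate, with generator
\[
\xi=\partial_{t_0}+\sum_i\Omega_{0i}\,\partial_{\phi_i}.
\]
We require the seed to lie in a smooth family labelled locally by its entropy $S_0$ and angular momenta $J_{0i}$. The Myers-Perry solutions used in \cite{SP} are examples, but we never need the explicit metric or the topology. By scale invariance a seed is specified by a size $r_0$ and a \emph{shape}
\begin{equation}
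\lambda_i=2\pi J_{0i}/S_0 .
\end{equation}

Wrap a black D$p$-brane on a rectangular torus with sides $b_a$ and volume $V$. T-duality on all sides, followed by a lift to eleven dimensions, turns it into a vacuum solution. This is the product of the seed, a line with coordinate $Z$, and a torus with sides $R_a$. The M-theory circle is generated by the boosted vector
\begin{equation}\label{circle}
\partial_y=L\,(\cosh\alpha\,\partial_Z-\sinh\alpha\,\partial_{t_0}),\qquad y\sim y+1 .
\end{equation}
The brane charge $Q$ is the number of units of momentum on this circle. In eleven-dimensional Planck units,
\begin{equation}\label{dict}
L\propto\Big(\frac{g_s\ell_s^p}{V}\Big)^{2/3},\qquad
R_a\propto\frac{\ell_s}{b_a}\Big(\frac{g_s\ell_s^p}{V}\Big)^{-1/3},\qquad
\tau_pV=\frac{2\pi}{L},
\end{equation}
where $\tau_p$ is the brane tension. We use these units until section 4.

Define $r_0$ by writing the mass at $\alpha=0$ as $(n+1)m_0$, with
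\begin{equation}
m_0=\frac{{\rm Vol}(S^{n+1})}{16\pi G_{11}}\,r_0^n\,L\prod_aR_a .
\end{equation}
Then $S_0=\hat s\,m_0r_0$, where a hat marks a quantity that depends only on the shape. The Smarr relation is $T_0S_0+\Omega_0\cdot J_0=nm_0$. The boost gives the standard formulae (see \cite{HO} for Myers-Perry seeds)
\begin{equation}\label{thermo}
\begin{aligned}
M&=m_0\,(n+1+n\sinh^2\alpha), & \tau_pVQ&=n\,m_0\sinh\alpha\cosh\alpha,\\
(S,J_i)&=(S_0,J_{0i})\cosh\alpha, & (T,\Omega_i)&=(T_0,\Omega_{0i})/\cosh\alpha .
\end{aligned}
\end{equation}

By gauge/gravity duality \cite{IMSY}, the limit $\alpha\to\infty$ describes a strongly coupled super-Yang-Mills gas. Write $K$ for its rank, $E$ for the energy above extremality, and $C$ for $\cosh\alpha$ in this limit. The equation of state is, in parametric form,
\begin{equation}\label{gas}
E=\frac{n+2}{2}\,m_0,\qquad \tau_pVK=n\,m_0C^2,\qquad (S,J_i)=C\,(S_0,J_{0i}).
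\end{equation}
At fixed shape and moduli this says
\begin{equation}\label{scaling}
S\propto\sqrt K\,E^{\gamma},\qquad\gamma=\frac{n+2}{2n}=\frac{9-p}{2(7-p)} .
\end{equation}
As in \cite{DGK,SP}, we use this scaling form for all $C$.

\subsection{Branes, antibranes and the equilibrium entropy}

Take $N$ branes and $\bar N$ antibranes, with $Q=N-\bar N$. In \cite{DGK,SP} each stack carries its own gas, with half of the available energy. The resulting entropy at a given shape is too small by $2^{-\gamma}$. Ohshima's model \cite{Ohshima} instead gives all of the energy to one gas, of rank
\begin{equation}
K=\big(\sqrt N+\sqrt{\bar N}\big)^2 .
\end{equation}
Since $N+\bar N=\frac12(K+Q^2/K)$, the mass is
\begin{equation}\label{mass}
M_{\rm FT}=\frac{\tau_pV}{2}\Big(K+\frac{Q^2}{K}\Big)+E(K,S,J_i).
\end{equation}

We check that this also works with rotation. Equilibrium is found by minimizing (\ref{mass}) over $K$ at fixed $S,J_i,Q$. Because $T>0$, this is equivalent to maximizing $S$ at fixed mass. The shape is fixed during the minimization, so $E\propto K^{-n/(n+2)}$ by (\ref{scaling}). Hence $M_{\rm FT}$ is strictly convex in $\ln K$ and has one minimum, at
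\begin{equation}\label{eqK}
\frac{\tau_pV}{2}\Big(K-\frac{Q^2}{K}\Big)=\frac{n}{n+2}\,E,
\qquad\text{that is,}\qquad \frac1{C^2}=1-\frac{Q^2}{K^2}.
\end{equation}
Putting $Q/K=\tanh\alpha$ gives $C=\cosh\alpha$. Equations (\ref{gas}) and (\ref{mass}) then reproduce (\ref{thermo}) exactly.

\section{D$p$ and $\overline{{\rm D}p}$-branes away from equilibrium}

We now let $g_s$ and the $b_a$ vary slowly, by amounts that need not be small. Their rates of change, of order $\epsilon$, are conveniently written as
\begin{equation}
\rho_0=\frac{\dot L}{L},\qquad \rho_a=\frac{\dot R_a}{R_a}\quad(a=1,\dots,p),\qquad \rho=\sum_{a=1}^p\rho_a .
\end{equation}
The quantity to be compared is $\dot S$ at order $\epsilon^2$.

\subsection{Supergravity side}

We work in the usual derivative expansion \cite{BHMR,EO}. The solution keeps its torus and rotational symmetries. It is the stationary solution with slowly varying parameters, plus $O(\epsilon)$ corrections that are smooth at the future horizon and depend on time only through $\epsilon t$. We will not need the form of these corrections.

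Slice the eleven-dimensional horizon by compact cuts of constant advanced time $t$ that respect the symmetries. Let $\ell$ be the null generator with $\ell(t)=1$, and $\kappa$ its surface gravity. A cut carries a metric $\gamma_{AB}$ with covariant derivative $D_A$. It also carries the rotation one-form $\varpi_A$, which is the component of $\nabla_A\ell$ along $\ell$. Put $\Theta_{AB}=\frac12{\cal L}_\ell\gamma_{AB}$ and $\theta=\Theta^A{}_A$. The vacuum Einstein equations imply the Raychaudhuri and Damour-Navier-Stokes equations \cite{Damour},
\begin{align}
{\cal L}_\ell\,\theta&=\kappa\theta-\Theta_{AB}\Theta^{AB},\label{ray}\\
{\cal L}_\ell\,\varpi_A+\theta\,\varpi_A&=D_A(\kappa+\theta)-D^B\Theta_{AB}.\label{dns}
\end{align}
For a rotating horizon, (\ref{dns}) could drive differential flows that dissipate energy. The main task is to show that no such flows arise.

\paragraph{The stationary horizon.}
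On the seed horizon the metric is $r_0^2\hat h$ and the rotation form is $\hat\varpi$. Set $\hat\kappa=2\pi T_0r_0$ and $\hat\Omega_i=\Omega_{0i}r_0$. In terms of
\begin{equation}
q=\frac{L\sinh\alpha}{r_0},
\end{equation}
the vector (\ref{circle}) is
\[
\partial_y=L\cosh\alpha\,\partial_Z+q\sum_i\hat\Omega_i\,\partial_{\phi_i}-q\,r_0\,\xi .
\]
On the horizon $\xi$ is orthogonal to every tangent vector, and $\nabla_\xi\xi=2\pi T_0\,\xi$. The data on a cut are therefore
\begin{equation}\label{data}
\gamma_{AB}\,dx^Adx^B=r_0^2\,\hat h_q+L^2\cosh^2\!\alpha\;dy^2+\sum_aR_a^2\,(dx^a)^2,\qquad
\varpi=\hat\varpi_q-q\,\hat\kappa\,dy .
\end{equation}
The subscript $q$ denotes the substitution $d\phi_i\to d\phi_i+q\hat\Omega_i\,dy$, and the $x^a$ have unit period. The generator is $\ell=\xi/\cosh\alpha$, so $\kappa=2\pi T$.

\paragraph{Adiabatic invariants.}
At order $\epsilon$, equation (\ref{ray}) says $\kappa\theta=0$. Thus $\theta=O(\epsilon^2)$ pointwise, and $\dot S=O(\epsilon^2)$.

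Next contract (\ref{dns}) with a symmetry generator $X=\partial_{\phi_i}$ or $\partial_y$, and integrate over the cut. The right side integrates to zero because $X$ is a Killing vector of the cut. So the Komar integrals $-\oint\varpi(X)/8\pi G_{11}$, which equal $J_i$ and $2\pi Q$, are conserved.

Now (\ref{thermo}) gives
\begin{equation}
\frac{2\pi J_i}{S}=\lambda_i,\qquad \frac{2\pi Q}{S}=\frac{n\,q}{\hat s}.
\end{equation}
It follows that $\dot\lambda_i$ and $\dot q$ vanish at order $\epsilon$. In (\ref{data}), the tensor $\hat h_q$ and the whole of $\varpi$ are then constant at this order. Only the overall scales of the terms in the metric change.

\paragraph{Absence of differential flow.}
In the coordinates of (\ref{data}), write $\ell=\partial_t+X+W$. Here $X$ is a symmetry generator, which acts trivially on all the data, and $W=O(\epsilon)$ is an unknown vector field on the cut. The $O(\epsilon)$ corrections to (\ref{data}) have time derivatives of order $\epsilon^2$. To first order, then,
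\begin{equation}
\Theta_{AB}=\Theta^{(0)}_{AB}+D_{(A}W_{B)},\qquad
\Theta^{(0)}={\rm diag}\,\big(u\,{\bf 1}_{n+1},\,z,\,\rho_1,\dots,\rho_p\big),
\end{equation}
where
\[
u=\frac{\dot r_0}{r_0},\qquad z=\frac{d}{dt}\ln(L\cosh\alpha).
\]

In the local coordinates $\phi_i+q\hat\Omega_iy$, the metric (\ref{data}) is a direct product. The tensor $\Theta^{(0)}$ is a constant multiple of the metric on each factor, so it is covariantly constant. Integrating $\theta=0$ over the cut shows that its trace vanishes. Hence
\begin{equation}\label{trace}
(n+1)u+z+\rho=0,\qquad D_AW^A=0 .
\end{equation}

Since $\partial_t\varpi$ and $D^B\Theta^{(0)}_{AB}$ both vanish at first order, equation (\ref{dns}) reduces to
\begin{equation}\label{stokes}
{\cal L}_W\varpi_A=D_A\kappa-D^BD_{(A}W_{B)} .
\end{equation}
We contract this with $W^A$ and integrate, as in the uniqueness argument of \cite{DG}. Cartan's formula gives $W^A{\cal L}_W\varpi_A=W^AD_A(\varpi\cdot W)$. This term and $W^AD_A\kappa$ integrate to zero because $W$ is divergence-free. What remains is
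\begin{equation}
\oint D_{(A}W_{B)}\,D^{(A}W^{B)}=0 .
\end{equation}
So $W$ is a Killing vector, and $\Theta=\Theta^{(0)}+O(\epsilon^2)$.

\paragraph{The entropy production.}
The left side of (\ref{ray}) is $O(\epsilon^3)$. At order $\epsilon^2$ we therefore have $\theta=\Theta^{(0)}_{AB}\Theta^{(0)AB}/2\pi T$, which is uniform on the cut. Thus
\begin{equation}\label{raw}
T\dot S=\frac{S}{2\pi}\Big[(n+1)u^2+z^2+\sum_a\rho_a^2\Big].
\end{equation}
It remains to eliminate $u$ and $z$. By (\ref{trace}),
\begin{equation}
(n+1)u^2+z^2=\frac{\rho^2}{n+2}+\frac{n+1}{n+2}\,(z-u)^2 .
\end{equation}
The condition $\dot q=0$ gives $\dot\alpha\tanh\alpha=(u-\rho_0)\tanh^2\alpha$, and hence $u=\rho_0-(z-u)\cosh^2\alpha$. Substituting in (\ref{trace}), we find
\begin{equation}\label{Delta}
z-u=\frac{(n+2)\rho_0+\rho}{\Delta},\qquad \Delta\equiv(n+2)\cosh^2\alpha-1 .
\end{equation}
The supergravity result is
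\begin{equation}\label{SG}
T\dot S_{\rm SG}=\frac{S}{2\pi}\left[\sum_a\rho_a^2+\frac{\rho^2}{n+2}
+\frac{n+1}{n+2}\left(\frac{(n+2)\rho_0+\rho}{\Delta}\right)^2\right]+O(\epsilon^3).
\end{equation}
The seed enters only through $S$ and $T$.

\subsection{Field theory side: the gas}

The dissipation of the gas is taken from the near-extremal limit, just as its equation of state was. As $\alpha\to\infty$ the last term of (\ref{SG}) disappears. A gas of fixed rank therefore obeys
\begin{equation}\label{gasprod}
T\dot S_{\rm gas}=\frac{S}{2\pi}\Big[\sum_a\rho_a^2+\frac{\rho^2}{n+2}\Big].
\end{equation}
This involves only gauge theory parameters. Indeed, (\ref{dict}) gives $R_a\propto b_a^{-1}(g_{\rm YM}^2/V)^{-1/3}$, with $g_{\rm YM}^2\propto g_s\ell_s^{p-3}$. Equation (\ref{gasprod}) is all that the model will take from section 3.1.

\subsection{Field theory side: the pairs}

The rank of the gas in the model is not fixed. Let $\nu=\dot K/K$. To leading order $K$ follows its equilibrium value (\ref{eqK}), and we can compute $\nu$ from that.

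Equation (\ref{gas}) gives $K/S\propto LC/r_0$ and $S\propto r_0^{n+1}LC\prod_aR_a$. With $S$ and the shape constant, these imply
\begin{equation}
\nu=\rho_0+\frac{\dot C}{C}-\frac{\dot r_0}{r_0},\qquad
(n+1)\frac{\dot r_0}{r_0}+\rho_0+\frac{\dot C}{C}+\rho=0 .
\end{equation}
Differentiating (\ref{eqK}) at fixed $Q$ gives $\dot C/C=-(C^2-1)\nu$. Together these yield
\begin{equation}\label{nu}
\nu=\frac{(n+2)\rho_0+\rho}{(n+2)C^2-1}.
\end{equation}

We treat $K$ as one treats the extent of a chemical reaction in a fluid \cite{LL}. The model is specified by three postulates.
\begin{enumerate}
\item The entropy production is a non-negative quadratic form in $\rho_0,\rho_a,\nu$. It is symmetric among the $p$ worldvolume directions, and reduces to (\ref{gasprod}) at $\nu=0$.
\item In units of $S/2\pi T$, its coefficients depend only on the shape $\lambda_i$ of the gas. In particular they do not depend on $Q$, which the gas does not see.
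\item For the neutral system it is invariant under the U-dualities \cite{HT} that exchange the M-theory circle with a circle of the torus.
\end{enumerate}

There is no $\rho_0^2$ term in (\ref{gasprod}), so positivity forbids a $\nu\rho_0$ term. The first postulate thus leaves two unknown coefficients:
\begin{equation}\label{ansatz}
T\dot S_{\rm FT}=\frac{S}{2\pi}\,{\cal F},\qquad
{\cal F}=\sum_a\rho_a^2+\frac{\rho^2}{n+2}+2A\,\nu\rho+B\,\nu^2 .
\end{equation}

To fix them, set $Q=0$, so that $C=1$. The third postulate says that ${\cal F}$, with $\nu$ given by (\ref{nu}), is symmetric in $\rho_0,\rho_1,\dots,\rho_p$. The difference ${\cal F}-\rho_0^2-\sum_a\rho_a^2$ is then also symmetric, and it depends only on $\rho_0$ and $\rho$.

Exchanging $\rho_0$ with $\rho_1$ replaces $(\rho_0,\rho)$ by $(\rho_1,\rho+\rho_0-\rho_1)$. If $p\ge2$, we can choose $\rho_1$ freely at fixed $\rho_0$ and $\rho$. The difference must therefore equal $g\,(\rho_0+\rho)^2$ for some $g$. From (\ref{nu}),
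\[
\rho_0=\frac{(n+1)\nu-\rho}{n+2},\qquad \rho_0+\rho=\frac{(n+1)(\nu+\rho)}{n+2}.
\]
The duality condition becomes
\begin{equation}
\frac{\rho^2}{n+2}+2A\,\nu\rho+B\,\nu^2
=\frac{\big((n+1)\nu-\rho\big)^2+g\,(n+1)^2(\nu+\rho)^2}{(n+2)^2}.
\end{equation}
The coefficient of $\rho^2$, which is a property of the gas, gives $g=1/(n+1)$. The other two coefficients then give
\begin{equation}\label{AB}
A=0,\qquad B=\frac{n+1}{n+2}=\frac{8-p}{9-p}.
\end{equation}
This holds for every shape, and by the second postulate for every charge.

For $p=1$, duality imposes only one condition, which (\ref{AB}) satisfies. For $p=0$ it imposes none. In these two cases we define the model by continuing (\ref{AB}) in $p$.

\subsection{Comparing the two sides}

The model predicts
\begin{equation}\label{FT}
T\dot S_{\rm FT}=T\dot S_{\rm gas}+\frac{8-p}{9-p}\,\frac{S}{2\pi}\Big(\frac{\dot K}{K}\Big)^2 .
\end{equation}
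At equilibrium $C=\cosh\alpha$, and the gas has the entropy and temperature of the black brane. The rate (\ref{nu}) is then precisely the combination (\ref{Delta}) that appears in (\ref{SG}). We conclude that
\begin{equation}\label{main}
\boxed{\ \dot S_{\rm FT}=\dot S_{\rm SG}+O(\epsilon^3)\ }
\end{equation}
for all $0\le p\le4$, all charges and angular momenta, and every seed allowed in section 2.1. Equation (\ref{main}) is the central result of the paper.

To see how it extends the equilibrium result, drive the moduli along any finite path, over a time of order $1/\epsilon$. At order $\epsilon^0$ the entropy is the equilibrium entropy studied in \cite{SP,Ohshima}. At order $\epsilon$ it increases by an amount that depends on the entire path. The model reproduces both terms, including their coefficients.

The pair term is essential. Suppose that the only dissipation were in the gases, with the pairs either frozen or adjusting reversibly. Then no entropy would be produced when all the $\rho_a$ vanish. In that situation (\ref{SG}) gives
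\[
T\dot S_{\rm SG}=\frac{S}{2\pi}\,\frac{(n+1)(n+2)}{\Delta^2}\,\rho_0^2 ,
\]
which is nonzero. No constant rescaling of mass or angular momentum, of the kind used in \cite{SP}, can repair this. It happens for any change of $g_s$ when $p=0$, and for isotropic expansion when $p=3$. In both cases all of the dissipation comes from the pairs.

\subsection{Validity of the approximations}

Classical supergravity requires $g_s\ll1$ and $g_sK\gg1$, as in \cite{SP}. The lift to eleven dimensions only rewrites the classical equations, so $L$ need not be large. The rates must be small compared with $T$ and $1/r_0$. They must also be large compared with $T/\sqrt S$, so that Hawking evaporation can be neglected.

We have assumed that the derivative expansion exists, as is customary in fluid/gravity calculations. If the background has instabilities, the expansion describes the solution in which they are not excited. On the field theory side $E$ is comparable to the energy in the brane tension. The gas formulae are thus used outside their decoupling limit, as in all earlier versions of the model.

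\section{Viscosity, sound and the response of the pairs}

\subsection{Viscosities}

Equation (\ref{SG}) is unchanged by a change in the unit of time, so we may now read it in string units. Let $\varphi=\ln g_s$ and $\vartheta=\dot V/V$. From (\ref{dict}) and (\ref{nu}),
\begin{equation}
\rho_0=\tfrac23(\dot\varphi-\vartheta),\qquad
\rho_a=-\frac{\dot b_a}{b_a}-\tfrac13(\dot\varphi-\vartheta),\qquad
\frac{\dot K}{K}=\frac{(n-1)\dot\varphi-n\vartheta}{\Delta}.
\end{equation}

For $p\ge1$ and constant $g_s$, a changing torus is a homogeneous flow in comoving coordinates. Its expansion is $\vartheta$, and its shear has eigenvalues $\sigma_a=\dot b_a/b_a-\vartheta/p$. First-order hydrodynamics gives $T\dot S/V=2\eta\sum_a\sigma_a^2+\zeta\vartheta^2$. In our variables $\rho_a=-\sigma_a+(p-3)\vartheta/3p$. With $s=S/V$, comparison with (\ref{SG}) gives
\begin{equation}\label{zeta}
\eta=\frac{s}{4\pi},\qquad
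\zeta=\frac{s}{2\pi}\left[\frac{(p-3)^2}{p\,(9-p)}+\frac{n^2(n+1)}{(n+2)\,\Delta^2}\right].
\end{equation}
(There is no shear for $p=1$.) The first term in $\zeta$ comes from the gas and the second from the pairs. Neither depends on the shape. In particular, every neutral brane has
\begin{equation}
\frac{\zeta}{s}=\frac1{2\pi}\Big(\frac1p+\frac1{n+1}\Big),
\end{equation}
whatever its angular momenta and horizon topology.

There are several independent checks.
\begin{itemize}
\item Without rotation, (\ref{zeta}) agrees at every charge with equation (1.15) of \cite{DGP}, which was found by solving the bulk equations. Their parameters are $\gamma_0=\sinh^2\alpha$ and $N=1$.
\item As $\alpha\to\infty$ it reduces to the result of \cite{MT}. For $p=1$ this limit gives $\zeta=s/4\pi$ at any spin, as found for R-charged D1-branes in \cite{David}.
\item For the neutral $p=0$ black hole, (\ref{FT}) gives $T\dot S=S\dot\varphi^2/4\pi$. This is the energy flux of the dilaton through the horizon.
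\end{itemize}

\subsection{Sound and the Gregory-Laflamme mode}

The enthalpy density is $w=(TS+\Omega\cdot J)/V=nm_0/V$. The pressure is therefore $P=w-M/V=-m_0(1+n\sinh^2\alpha)/V$. By (\ref{thermo}), it is a function of the energy density and $Q$ alone. Fluctuations of the spin density thus drop out of the linearized energy and momentum equations, and spin diffusion does not affect sound at order $k^2$.

Differentiating at fixed $Q$ gives
\begin{equation}
c_s^2=\frac{n-2}{n+2}-\frac{n^2}{(n+2)\,\Delta},
\end{equation}
where the first term is the value for the gas. For $c_s\ne0$ the usual dispersion relation is
\[
\omega=\pm c_sk-\frac{i}{w}\Big[\Big(1-\frac1p\Big)\eta+\frac\zeta2\Big]k^2+O(k^3).
\]
Inserting (\ref{zeta}), we obtain
\begin{equation}
\omega=\pm c_sk-\frac{i\,s}{4\pi w}\left[\frac{4}{n+2}+\frac{n^2(n+1)}{(n+2)\,\Delta^2}\right]k^2+O(k^3).
\end{equation}

For a Myers-Perry seed with horizon at $r=r_H$ one has $S_0=4\pi m_0r_H$. The neutral brane then has growth rate
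\begin{equation}
{\rm Im}\,\omega=\frac{k}{\sqrt{n+1}}-\frac{n+2}{n(n+1)}\,r_H\,k^2+O(k^3)
\end{equation}
for arbitrary angular momenta. The linear term is the familiar perfect-fluid result. The quadratic term reduces to that of \cite{CEH} when the spins vanish.

\subsection{The response time of the pairs}

The heat released by the pairs is $-\nu\,\partial M_{\rm FT}/\partial\ln K$. Equating it to the last term of (\ref{FT}) gives the rate equation
\begin{equation}
\frac{S}{2\pi}\,B\,\frac{\dot K}{K}=-\frac{\partial M_{\rm FT}}{\partial\ln K}.
\end{equation}
At equilibrium, (\ref{mass}) gives
\[
\frac{\partial^2M_{\rm FT}}{\partial(\ln K)^2}
=\frac{nm_0}{2}\cosh2\alpha+\frac{n^2m_0}{2(n+2)}=\frac{nm_0\Delta}{n+2}.
\]
So $K$ trails its equilibrium value by a time $1/\Gamma$, with
\begin{equation}
\Gamma=2\pi\Big(T+\frac{\Omega\cdot J}{S}\Big)\frac{\Delta}{n+1}.
\end{equation}
For a Schwarzschild black hole, $\Gamma=2\pi T$ for every $p$. This has the thermal scaling estimated in \cite{Lif}, now with a definite coefficient. The pair term in (\ref{zeta}) equals $w\,(c_{\rm gas}^2-c_s^2)/\Gamma$, which is the Mandelstam-Leontovich formula for a reacting fluid \cite{LL}.

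Since $\Gamma$ is not small compared with $T$, it should be read as a delay under slow driving. We do not claim that there is a quasinormal mode at $\omega=-i\Gamma$.

\section{Discussion}

The agreement between black branes and brane-antibrane systems extends beyond equilibrium. For any charge, spin and horizon topology, the leading dissipation splits into that of the Yang-Mills gas and a perfect square in the rate of pair creation. For $p=2,3,4$ the coefficient of this square follows from the gas and U-duality. Its agreement with supergravity is therefore a test of the model with no adjustable parameter. For $p=0,1$ the agreement is equally exact, but the coefficient was continued in $p$.

The result also constrains the microscopic picture. Saremi and Peet speculated that the pairs sit in a metastable state, with decay suppressed by $e^{-1/g_s}$. Whatever keeps the branes and antibranes from annihilating completely, our calculation requires their number to adjust within a thermal time.

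Several questions remain. We have not derived Ohshima's rank $K$, or the postulates of section 3.3, from open string theory, and we have not addressed the stabilization of the tachyon. We have also not treated spin diffusion, or time-dependent moduli that rotate the charge into that of other branes. These may require further pair variables besides $K$.

\end{document}
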